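\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Clin}{C_{\rm lin}}
\newcommand{\Ho}{\mathsf H}
\newcommand{\Ch}{\mathsf C}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Private Retrieval of Multiple Records from Coded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the private retrieval of $P$ out of $M$ records from replicated or MDS coded storage. The capacity has been open when $M>2P$ and $P$ does not divide $M$, even for linear schemes on replicated storage. We prove that in every one of these cases the capacity is strictly below the upper bound of Banawan and Ulukus, whether or not the scheme is linear. We then construct a new class of linear schemes and derive a new family of rank inequalities. For $P=2$ the two meet, which determines the linear capacity for any number of records and nodes. With five records and two replicas it equals $14/23$, while the best earlier bounds were $82/135$ and $8/13$. Finally, for every $P$, we find the exact leading term of the dependence of the linear capacity on $M$.
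\end{abstract}

\section{Introduction}

Distributed storage systems keep their data on many nodes, either as plain copies or in erasure coded form, so that the data survive node failures. The same redundancy can also protect the user. In private information retrieval (PIR) \cite{Chor}, a user obtains a record while no single node learns which one was wanted. When records are large, the download dominates the cost \cite{CHY}. The largest possible ratio of wanted symbols to downloaded symbols is called the capacity. For one wanted record, it was found in \cite{SJ} for replicated storage and in \cite{BUcoded} for maximum distance separable (MDS) coded storage.

A user often needs several records at once, and fetching them one at a time is wasteful. Banawan and Ulukus \cite{BU} therefore asked for the capacity when $P$ out of $M$ replicated records are wanted. This problem is known as multi-message PIR. They proved a general upper bound and attained it when $M\le 2P$ or $P$ divides $M$. All other cases were left open. In the smallest one, with $M=5$, $P=2$ and two nodes, their bounds are $17/28$ and $8/13$.

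In \cite{ZG}, the problem was carried over to MDS coded storage and solved for $M\le 2P$. The linear capacity was studied in \cite{WHS1,WHS2} with an emphasis on short records, and the bounds there match when $P$ divides $M$. The closest work to ours is that of Heidarzadeh, Wang and Sprintson \cite{HWS}. They optimised a class of schemes which download only sums of symbols, and raised $17/28$ to $82/135$. As far as we know, the upper bound of \cite{BU} has not been improved, even for linear schemes.

We consider $N$ nodes and any linear $(N,K)$ MDS code, so that replication is the case $K=1$. Our results are the following.
\begin{enumerate}
\item Whenever $M>2P$ and $P\nmid M$, the capacity over all schemes, linear or not, is strictly below the Banawan--Ulukus bound (Theorem \ref{thm:gap}).
\item For $P=2$, we determine the linear capacity in all the open cases (Theorem \ref{thm:two}). For replicated storage it exceeds the rate of \cite{HWS} for every odd $M\ge5$ and every $N$.
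\item For every $P$, the linear capacity exceeds its limit $1-K/N$ by $(1+o(1))(1-K/N)(K/N)^{M/P}$ as $M\to\infty$ (Theorem \ref{thm:many}).
\end{enumerate}
We do not determine the exact capacity of nonlinear schemes in the open cases, nor the exact linear capacity for $P\ge3$.

Our construction rests on the method of Chan, Ho and Yamamoto \cite{CHY}. They hide wanted symbols under a mask which the parity checks of the storage code remove, and they use the Schwartz--Zippel lemma to satisfy a retrievability condition and a privacy condition at once. We apply this masked retrieval to the \emph{interference} in one part of the answers. This lets us join the two schemes of \cite{BU}, one based on sums and the other on MDS mixtures, which were designed for different ranges of $P$.

Our first converse uses conditionally independent copies, a technique from the theory of non-Shannon inequalities \cite{ZY,Matus}. The second uses the Koszul complex of a node's answer space. A linear rank inequality, that of Ingleton, was applied to the storage overhead of PIR in \cite{SJmulti}.

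Section \ref{sec:model} sets up the problem and states the converse for general schemes. The new scheme is built in Section \ref{sec:codes}. Section \ref{sec:analysis} gives the converse for linear schemes and the capacity results.

\subsubsection*{Notations}
We write $[M]=\{1,\ldots,M\}$ and $W_S=(W_m,m\in S)$. Logarithms are to base $q$. The $d$th difference of a sequence $w$ is
\[
\Delta^dw(c)=\sum_{j=0}^d(-1)^{d-j}\binom dj w(c+j).
\]

\section{Problem Formulation}\label{sec:model}

\subsection{System Formulation}

Fix $1\le K<N$ and $1\le P<M$. Throughout,
\[
\nu\triangleq N/K,\qquad M=bP+r,\quad 0\le r<P .
\]
The records $W_1,\ldots,W_M$ are independent uniform $\ell\times K$ matrices over $\F_q$. Each has $L=\ell K$ symbols, and the designer may choose $\ell$.

\begin{df}[Storage Code]
The storage code is given by columns $g_1,\ldots,g_N\in\F_q^K$, any $K$ of which are linearly independent. Node $n$ stores $X_n=(W_mg_n,\ m\in[M])$.
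\end{df}

\begin{df}[Retrieval Scheme]
For each \emph{demand} $\cP\subseteq[M]$ of size $P$, a scheme specifies a distribution of queries $Q=(Q_1,\ldots,Q_N)$ on a finite set. The queries are independent of the records. Node $n$ returns $A_n=\phi_n(Q_n,X_n)$, where $\phi_n$ does not depend on $\cP$. The scheme is \emph{linear} if $\phi_n$ is $\F_q$-linear in $X_n$ for each value of $Q_n$.
\end{df}

We write $A=(A_1,\ldots,A_N)$, and $J=[M]\setminus\cP$ for the set of unwanted records.

\begin{df}[Privacy and Error]
A scheme is \emph{private} if the distribution of each $Q_n$ is the same for all demands. For $0\le\epsilon<1$, it is \emph{$\epsilon$-error} if $H(W_\cP|A,Q)\le\epsilon L$ for all demands. It is \emph{error-free} if this holds with $\epsilon=0$.
\end{df}

The download cost is $D=\sum_nH(A_n|Q_n)$ and the \emph{rate} is $PL/D$.

\subsection{Achievability}

\begin{df}[Capacity]
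The \emph{capacity} $C$ is the limit, as $\epsilon\to0$, of the supremum of the rates of private $\epsilon$-error schemes. The \emph{linear capacity} $\Clin$ is defined in the same way from linear schemes.
\end{df}

\begin{remark}
By Fano's inequality, this covers schemes with vanishing error probability. Our own schemes are error-free, and we charge them for every symbol sent. The results therefore also hold under these stricter conventions.
\end{remark}

All our rates will be expressed through the increasing function
\[
R(\lambda)\triangleq\frac{1-1/\nu}{1-\lambda},\qquad\lambda<1 .
\]
The Banawan--Ulukus bound, with $N$ replaced by $\nu$ for coded storage, is $R(\bar\lambda)$, where
\[
\bar\lambda\triangleq\nu^{-b}\Big(1-\frac rP+\frac r{P\nu}\Big).
\]

We first attach a sequence to each private $\epsilon$-error scheme. Given $Q$ and $W_S$, the contents of any set $\cK$ of $K$ nodes are independent. Hence
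\begin{equation}\label{eq:indep}
H(A_\cK|W_S,Q)=\sum_{n\in\cK}H(A_n|W_S,Q_n).
\end{equation}
By privacy, this quantity does not depend on the demand. Let $h(k)$ be its average over all $\cK$ and all $S$ of size $k$. Define
\begin{align*}
w(k)&\triangleq\frac{(P-\epsilon)L}{\nu-1}-h(k), & e(k)&\triangleq w(k+1)-w(k),\\
\sigma(k)&\triangleq w(k+P)-\nu w(k), & \lambda&\triangleq w(0)/w(M).
\end{align*}
Since $h(M)=0$, we have $w(M)>0$. Note also that
\begin{equation}\label{eq:sigma}
\sigma(k)=\nu h(k)-h(k+P)-(P-\epsilon)L .
\end{equation}

In the next proposition, $\E$ averages over a uniform demand $\cP$, a uniform $k$-subset $S$ of $J$, and a uniform $\cK$. The proposition restates the argument of \cite{BU} while keeping track of the slack.

\begin{prop}\label{prop:basic}
Every private $\epsilon$-error scheme has the following properties.
\begin{enumerate}
\item[(a)] Its rate is $\frac P{P-\epsilon}R(\lambda)$.
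\item[(b)] The sequence $w$ is nondecreasing and convex.
\item[(c)] For $0\le k\le M-P$, we have $\sigma(k)\ge\tau(k)+\mu(k)$, where
\begin{align*}
\tau(k)&\triangleq\E\Big[\sum_nH(A_n|W_S,Q)-H(A|W_S,Q)\Big]\ge0,\\
\mu(k)&\triangleq\E\,H(A|A_\cK,W_{S\cup\cP},Q)\ge0 .
\end{align*}
\item[(d)] $\lambda\le\bar\lambda$. Consequently, $C\le R(\bar\lambda)$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Part (a) follows from $D=\nu h(0)=\nu(w(M)-w(0))$ and $(P-\epsilon)L=(\nu-1)w(M)$.

For (b), the independence of the records shows that $e(k)$ is the average of
\begin{equation}\label{eq:e}
I(W_j;A_\cK,W_S|Q)
\end{equation}
over $\cK$, over all $S\subseteq[M]$ of size $k$, and over $j\notin S$. This quantity is nonnegative and nondecreasing in $S$. By \eqref{eq:indep}, it does not depend on the demand.

For (c), we have
\[
\nu h(k)-h(k+P)=\tau(k)+\mu(k)+\E\,I(A;W_\cP|W_S,Q),
\]
and the last term is at least $(P-\epsilon)L$.

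Finally, (b) and (c) give
\begin{align}
\nu w(0)\le w(P)&\le\Big(1-\frac rP\Big)w(P+r)+\frac rPw(r)\nonumber\\
&\le\Big(1-\frac rP+\frac r{P\nu}\Big)w(P+r)\le\nu\bar\lambda\,w(M),\label{eq:chain}
\end{align}
which proves (d).
\end{IEEEproof}

The next example shows the idea of our scheme in the smallest open case. The details are verified in Section \ref{sec:codes}.

\begin{example}\label{eg}
Let $N=2$, $K=1$, $M=5$, $P=2$ and $L=28$. Each node returns four single symbols of every record, two sums for every pair of records, and three \emph{blocks}. A block takes one symbol from each record and returns two combinations of them, using a fixed $2\times5$ MDS generator matrix. Each node thus sends $20+20+6=46$ symbols.

Suppose $\cP=\{1,2\}$. The four single symbols of record 3 from one node cancel that record from the sums for $\{1,3\}$ and $\{2,3\}$ at the other node. Records 4 and 5 are treated likewise.

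Both nodes use the same unwanted symbols in their blocks, so the blocks contain six interference symbols in all. For each block and each pair inside $\{3,4,5\}$, some combination of the block's two interference symbols involves only that pair. It can therefore be hidden in a sum for that pair: one node returns a mask, and the other returns the mask plus the combination. Six such differences reveal all the interference in the blocks.

What remains is 56 equations in the 56 wanted symbols. The rate is $56/92=14/23$.
\end{example}

The rate $14/23$ is below $R(\bar\lambda)=8/13$. Our first theorem shows that a gap of this kind cannot be avoided.

\begin{thm}\label{thm:gap}
If $M>2P$ and $P\nmid M$, then $C<R(\bar\lambda)$.
\end{thm}
\begin{IEEEproof}
The proof is in Appendix \ref{app:gap}.
\end{IEEEproof}

Combining this with the schemes of \cite{BU}, we see that for replicated storage the Banawan--Ulukus bound equals the capacity if and only if $M\le2P$ or $P\mid M$.

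\section{Linear PIR codes}\label{sec:codes}

In this section $M\ge2P$ and $s\triangleq M-2P+1$. We work over a large extension $\F$ of $\F_q$. This is no restriction: grouping the rows of each record turns them into rows over $\F$ without changing what is stored, and $\F$-linear answers are $\F_q$-linear.

Let $x_s>0$ and let $x_j=0$ for $j>s$. Define $x_{s-1},\ldots,x_0$ and $y$ by
\begin{align}
\sum_{i=0}^P\binom Pi x_{j+i}&=\nu x_j\qquad(0\le j<s),\label{eq:rec}\\
Py&=(\nu-1)\binom{M-P}{s}x_s.\label{eq:y}
\end{align}
The recursion \eqref{eq:rec} is that of \cite{BU,HWS}, but we start it at a smaller index. These numbers are positive rational multiples of $x_s$. We choose $x_s$ so that all of them are integer multiples of $K\,P!\binom{M-P}P$.

For $1\le i\le P$, let
\[
\beta_i\triangleq\sum_{t\ge0}\binom{M-P}tx_{t+i}+\begin{cases}y&\text{if }i=1,\\0&\text{otherwise,}\end{cases}
\]
and put
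\[
z\triangleq\sum_{i=1}^P\binom Pi\beta_i,\qquad\ell\triangleq\frac{\nu z}P .
\]
Fix columns $G_1,\ldots,G_M\in\F^P$ of which any $P$ are independent, for example Vandermonde columns.

The answer of node $n$ has the same form for all demands. It consists of
\begin{itemize}
\item $x_{|S|}$ \emph{sums of type $S$} for every nonempty $S\subseteq[M]$, each of the form $\sum_{m\in S}u_m^\top W_mg_n\in\F$;
\item $y$ \emph{blocks}, each of the form $\sum_{m=1}^MG_m\,u_m^\top W_mg_n\in\F^P$.
\end{itemize}
Every occurrence of a vector $u_m\in\F^\ell$ is a separate \emph{slot} of record $m$. At each node, every record has
\[
f=\sum_{i=1}^P\binom{P-1}{i-1}\beta_i
\]
slots. The left side of \eqref{eq:rec} is at most $\nu x_j$ for every $j\ge0$. Therefore
\begin{equation}\label{eq:f}
f=y+\sum_{t\ge0}\binom{M-P}t\sum_{i=0}^{P-1}\binom{P-1}ix_{t+1+i}\le\nu\beta_1\le\ell .
\end{equation}

To retrieve $W_\cP$, the user proceeds as follows.
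\begin{enumerate}
\item (Initialisation) Take an \emph{assignment} of vectors to all slots of all nodes, fixed in advance for $\cP$. Draw independent uniform invertible $\ell\times\ell$ matrices $\mathbf S_1,\ldots,\mathbf S_M$, as in \cite{SJcoll}.
\item (Query Generation) Multiply every vector in a slot of record $m$ by $\mathbf S_m$. Send each node its vectors in a fixed order of the slots.
\item (Response Mappings) Each node returns its sums and blocks.
\end{enumerate}

Following \cite{CHY}, we ask two things of an assignment. The \emph{retrievability condition} is that the sums and blocks of all nodes determine $W_\cP$. The \emph{privacy condition} is that, at each node, the $f$ vectors of each record are linearly independent.

\begin{thm}\label{thm:scheme}
Over a sufficiently large $\F$, every demand has an assignment which satisfies both conditions. The resulting linear scheme is private and error-free. It achieves the rate $R(\lambda_0)$, where
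\begin{equation}\label{eq:lambda0}
\lambda_0=\frac{x_0}{\nu\,\omega(M-P)}=\frac{x_0}{\nu^b\,\omega(r)},\qquad\omega(k)\triangleq\sum_{j\ge0}\binom kjx_j .
\end{equation}
\end{thm}
\begin{IEEEproof}
Suppose first that both conditions hold. Whatever the demand, a node then sees $M$ independent lists, each uniform over the linearly independent $f$-tuples in $\F^\ell$. So the scheme is private. The user decodes $\mathbf S_m^\top W_m$ for $m\in\cP$, and hence $W_\cP$.

We now build the assignment. For nonempty $T\subseteq J$, a \emph{mask of type $T$} is a tuple $(u_m,m\in T)$ of unit vectors, where $u_m$ has not been used before for record $m$. Its value at node $n$ is $(\sum_{m\in T}u_m^\top W_m)g_n$. These values form a codeword of the storage code, so any $K$ of them determine the rest.

\emph{Step 1: sums with fewer than $s$ unwanted records.}
Let $T\subseteq J$ have size $t$, where $1\le t<s$. By \eqref{eq:rec}, each node has $\nu x_t$ sums whose type $S$ satisfies $S\cap J=T$. Exactly $x_t$ of them have $S=T$.

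Take $\nu x_t$ masks of type $T$. At every node, use each mask once to fill the unwanted slots of these sums. Place the $i$th mask in a sum with $S=T$ at the nodes $(i-1)K+1,\ldots,iK$ modulo $N$. Since $K\nu x_t=Nx_t$, this fills exactly $x_t$ such sums at each node. The user sees each mask alone at $K$ nodes, and can cancel it at all the others.

\emph{Step 2: the blocks and the sums with $s$ unwanted records.}
For block $\gamma$ and $m\in J$, take an unused unit vector $v_{\gamma,m}$ and place it in that block at every node. The interference in block $\gamma$ at node $n$ is then $\mathbf Z_\gamma g_n$, where
\[
\mathbf Z_\gamma=\sum_{m\in J}G_mv_{\gamma,m}^\top W_m\in\F^{P\times K}.
\]

If $T\subseteq J$ has size $s$, then $|J\setminus T|=P-1$. So there is a nonzero row vector $c_T$ with $c_TG_m=0$ for all $m\in J\setminus T$. The row
\[
c_T\mathbf Z_\gamma=\sum_{m\in T}(c_TG_m)v_{\gamma,m}^\top W_m
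\]
involves only the records in $T$.

Share the $y$ blocks equally among the $P$-subsets $J'$ of $J$. Attach a block of $J'$ to the $P$ sets $T=(J\setminus J')\cup\{m\}$ with $m\in J'$. Up to scaling, the corresponding $c_T$ form the basis dual to $(G_m,m\in J')$. Hence these $P$ rows $c_T\mathbf Z_\gamma$ determine $\mathbf Z_\gamma$. By symmetry and \eqref{eq:y}, each $T$ is attached to $(\nu-1)x_s$ blocks.

Fix $T$ and number the blocks attached to it. Take $x_s$ masks of type $T$, and put the $i$th mask in the $i$th sum of type $T$ at every node. Then make the following change for each $p=1,\ldots,(N-K)x_s$. Let $\gamma$ be the $\lceil p/K\rceil$th block attached to $T$. At node $p$ modulo $N$, in sum number $\lceil p/(N-K)\rceil$ of type $T$, add $(c_TG_m)v_{\gamma,m}$ to the slot of each $m\in T$.

Each sum is changed at $N-K$ distinct nodes and left alone at the other $K$. The user therefore knows its mask everywhere, and each change reveals one symbol $c_T\mathbf Z_\gamma g_n$. For each attached block, this happens at $K$ distinct nodes. Thus the user obtains $c_T\mathbf Z_\gamma$ for every attached pair, and hence every $\mathbf Z_\gamma$.

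Steps 1 and 2 use exactly $f$ unit vectors for each unwanted record, which is possible by \eqref{eq:f}. At each node, the slots of that record hold these $f$ vectors, except that multiples of block vectors have been added to some mask vectors. So the privacy condition holds for the unwanted records.

\emph{Step 3: the wanted records.}
The user cancels all interference and inverts $(G_m,m\in\cP)$ in each block. For each node $n$ and each nonempty $I\subseteq\cP$, this leaves $\beta_{|I|}$ symbols of the form $\sum_{m\in I}u_m^\top W_mg_n$. Altogether there are $Nz=PK\ell$ equations in as many unknowns. Their determinant is a polynomial in the entries of the wanted slots.

This polynomial is nonzero. Indeed, share the $\beta_{|I|}$ equations for $I$ equally among the members of $I$, and in each equation set the slots of the other members to zero. Each wanted record then has $z/P$ equations of its own at each node. Use the $i$th unit vector in such an equation at the nodes $(i-1)K+1,\ldots,iK$ modulo $N$, for $i\in[\ell]$. This fits exactly, because $K\ell=Nz/P$. Every row of the record is now seen at $K$ nodes and can be decoded.

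That particular choice need not be private. However, for each node and each wanted record, \eqref{eq:f} shows that the $\ell\times f$ matrix of slots has an $f\times f$ minor which is a nonzero polynomial. Multiply the determinant by these $NP$ minors. By the Schwartz--Zippel lemma \cite{Schwartz}, a nonzero polynomial of degree $\delta$ vanishes at a uniform point with probability at most $\delta/|\F|$. The degree here does not depend on $\F$. So for large $\F$, some choice satisfies both conditions.

\emph{Step 4: the rate.}
Vandermonde's identity and \eqref{eq:rec} give
\[
\omega(k+P)=\sum_t\binom kt\sum_i\binom Pix_{t+i}=\nu\omega(k)-(\nu-1)\binom ksx_s .
\]
In particular,
\begin{equation}\label{eq:omega}
\omega(k+P)=\nu\omega(k)\qquad(0\le k\le M-2P),
\end{equation}
and $\omega(M)+Py=\nu\omega(M-P)$ by \eqref{eq:y}. Each node therefore sends
\[
\omega(M)-x_0+Py=\nu\omega(M-P)-x_0
\]
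symbols. The number of wanted symbols per node is
\[
z=\omega(M)-\omega(M-P)+Py=(\nu-1)\omega(M-P).
\]
The ratio is $R(\lambda_0)$. The second form of $\lambda_0$ follows from \eqref{eq:omega}.
\end{IEEEproof}

\begin{remark}\label{rem:div}
If $P\mid M$, then $\lambda_0=\nu^{-b}=\bar\lambda$. Hence $C=\Clin=R(\nu^{-M/P})$ for every MDS storage code.
\end{remark}

\section{Capacity analysis}\label{sec:analysis}

Proposition \ref{prop:basic} uses only the signs of the first two differences of $w$. We now show that, for a linear scheme, a higher difference can be negative only at the price of slack $\sigma$.

\begin{prop}\label{prop:koszul}
Consider a private $\epsilon$-error linear scheme. If $c\ge0$, $d\ge1$ and $c+d\le M-P+1$, then
\begin{equation}\label{eq:koszul}
\nu\,\Delta^dw(c)\ge-\sum_{\substack{1\le i<d\\ i\text{ odd}}}\left[\binom d{i+1}\sigma(c+d-1-i)+\binom di\sigma(0)\right].
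\end{equation}
\end{prop}

The proof needs some standard linear algebra \cite[Ch.~1]{Weibel}. A \emph{system} $F$ consists of finite-dimensional vector spaces $F(S)$ for $S\subseteq[M]$, with linear maps $F(S)\to F(S')$ for $S\subseteq S'$ that respect composition. For $T\subseteq[M]$ and an ordered subset $Z\subseteq T$, its Koszul complex has the terms
\[
\Ch_i(F;T,Z)=\bigoplus_{I\subseteq Z,\ |I|=i}F(T\setminus I).
\]
If $a$ is the $p$th element of $I$, the differential maps the summand of $I$ to that of $I\setminus\{a\}$ by $(-1)^{p-1}$ times the given map. We denote the homology by $\Ho_i(F;T,Z)$, and use two consequences of the long exact homology sequence.

\emph{(F1)} For $a\in T\setminus Z$, there is an exact sequence
\[
\Ho_i(F;T,Z)\to\Ho_i(F;T,Z\cup\{a\})\to\Ho_{i-1}(F;T\setminus\{a\},Z)\to\Ho_{i-1}(F;T,Z).
\]
Up to sign, its last map is induced by the maps $F(S)\to F(S\cup\{a\})$. This holds because the summands with $a\notin I$ form the subcomplex $\Ch(F;T,Z)$, and the quotient is $\Ch(F;T\setminus\{a\},Z)$ shifted by one.

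\emph{(F2)} Let $\Phi:F\to F'$ be a map of systems, and fix $T$ and $Z$. The kernel of $\Ho_{i-1}(F)\to\Ho_{i-1}(F')$ has dimension at most
\[
\dim\Ch_{i-1}(\ker\Phi)+\dim\Ch_i(\coker\Phi).
\]
To see this, factor the map through $\Ho_{i-1}(\operatorname{im}\Phi)$. The kernels of the two factors are images of $\Ho_{i-1}(\ker\Phi)$ and $\Ho_i(\coker\Phi)$.

\begin{IEEEproof}[Proof of Proposition \ref{prop:koszul}]
Given the queries, let $V_n$ be the space of linear forms in the records that is spanned by the coordinates of $A_n$. It depends only on $Q_n$. Let $U$ be spanned by $V_1,\ldots,V_N$ and all forms in $W_\cP$.

For a space $V$ of forms, let $V(S)$ consist of the forms in $V$ that depend only on $W_S$. With the inclusion maps, these subspaces make up a system. For fixed queries, $\dim V_n(S)=H(A_n)-H(A_n|W_S)$. Hence, averaging over the queries and a uniform $S$ of size $k$,
\begin{equation}\label{eq:dim}
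\sum_n\E\dim V_n(S)=\nu\,(w(k)-w(0)).
\end{equation}

\emph{Step 1: comparing $U$ with the direct sum of the $V_n$.}
Let $\Phi_S:\bigoplus_nV_n(S)\to U(S)$ be the addition map. For fixed queries,
\[
\dim\ker\Phi_S\le\dim\ker\Phi_{[M]}=\sum_nH(A_n)-H(A).
\]
Also, $\dim U(S)=H(A,W_\cP)-H(A,W_\cP|W_S)$. For $S\subseteq J$, it follows that
\begin{align*}
\dim\coker\Phi_S&=\dim U(S)-\sum_n\dim V_n(S)+\dim\ker\Phi_S\\
&\le\sum_nH(A_n|W_S)-H(A,W_\cP|W_S)+H(W_\cP|A)\\
&\le\sum_nH(A_n|W_S)-PL-H(A_\cK|W_{S\cup\cP})+H(W_\cP|A).
\end{align*}
Average over the queries, over $\cK$, and over a uniform pair of disjoint sets $\cP$ and $S$ of sizes $P$ and $k$. By Proposition \ref{prop:basic}(c) and \eqref{eq:sigma},
\begin{equation}\label{eq:kercoker}
\E\dim\ker\Phi_S\le\sigma(0),\qquad\E\dim\coker\Phi_S\le\sigma(k).
\end{equation}

\emph{Step 2: the difference as an Euler characteristic.}
Choose a uniform $T\subseteq[M]$ of size $c+d$ and a uniform sequence $a_1,\ldots,a_d$ of distinct elements of $T$. Let $Z_j=\{a_1,\ldots,a_j\}$. The alternating sum of dimensions is the same for a complex and for its homology. So \eqref{eq:dim} gives
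\[
\nu\,\Delta^dw(c)=\sum_{i=0}^d(-1)^i\sum_n\E\dim\Ho_i(V_n;T,Z_d).
\]
The term $i=d$ vanishes, because the maps of the system $V_n$ are injective. It therefore suffices to prove, for $1\le i<d$, that
\begin{equation}\label{eq:goal}
\sum_n\E\dim\Ho_i(V_n;T,Z_d)\le\binom d{i+1}\sigma(c+d-1-i)+\binom di\sigma(0).
\end{equation}

Fix such an $i$. For $0\le j<d$, let $\mathcal N_{n,j}$ be the kernel of
\[
\Ho_{i-1}(V_n;T\setminus\{a_{j+1}\},Z_j)\to\Ho_{i-1}(V_n;T,Z_j).
\]
Since $\Ho_i(V_n;T,\emptyset)=0$, repeated use of (F1) yields
\begin{equation}\label{eq:telescope}
\dim\Ho_i(V_n;T,Z_d)\le\sum_{j=0}^{d-1}\dim\mathcal N_{n,j}.
\end{equation}

\emph{Step 3: choosing a demand for each term.}
Fix $j$, and write $a=a_{j+1}$ and $T'=T\setminus\{a\}$. The space $\mathcal N_{n,j}$ depends on the queries only through $Q_n$. By privacy, its expected dimension may be computed under any demand. We take $\cP$ to consist of $a$ and a uniform set of $P-1$ elements outside $T$. This is possible because $c+d\le M-P+1$, and it gives $T'\subseteq J$.

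The space $U$ now contains every form in $W_a$. So for $S\subseteq T'$, deleting the $W_a$ part of a form maps $V_n(S\cup\{a\})$ into $U(S)$. These maps commute with inclusions, and the composite
\[
V_n(S)\to V_n(S\cup\{a\})\to U(S)
\]
is the inclusion of $V_n(S)$ in $U(S)$. Hence $\bigoplus_n\mathcal N_{n,j}$ lies in the kernel of the map
\[
\Ho_{i-1}\Big(\bigoplus_nV_n;T',Z_j\Big)\to\Ho_{i-1}(U;T',Z_j)
\]
induced by $\Phi$.

For a set $I\subseteq Z_j$ in given positions, $(\cP,T'\setminus I)$ is a uniform pair of disjoint sets of sizes $P$ and $c+d-1-|I|$. By (F2) and \eqref{eq:kercoker},
\[
\sum_n\E\dim\mathcal N_{n,j}\le\binom j{i-1}\sigma(0)+\binom ji\sigma(c+d-1-i).
\]
Summing over $0\le j<d$ and using \eqref{eq:telescope}, we obtain \eqref{eq:goal}.
\end{IEEEproof}

For $P=2$, the case $M=3$ is covered by \cite{BU,ZG}, and even $M$ by Remark \ref{rem:div}. The next theorem settles all the remaining cases for linear schemes.

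\begin{thm}[Linear Capacity]\label{thm:two}
Let $P=2$ and let $M\ge5$ be odd. For every linear $(N,K)$ MDS storage code over any finite field, $\Clin=R(\lambda^*)$, where
\[
\lambda^*=\nu^{-M/2}\,\frac{1+\theta^{M-2}}{1-\theta^{M-2}},\qquad\theta=\frac{\sqrt\nu-1}{\sqrt\nu+1}.
\]
\end{thm}
\begin{IEEEproof}
Let $d=M-2$, which is odd. By the binomial theorem,
\begin{equation}\label{eq:star}
\lambda^*=\frac{\sum_{k\text{ odd}}\binom dk\nu^{(k-M)/2}}{\sum_{k\text{ even}}\binom dk\nu^{k/2}} .
\end{equation}

For the converse, apply Proposition \ref{prop:koszul} with $c=0$ and substitute $k=d-1-i$. The coefficients of $\sigma(0)$ add up to $2^{d-1}-1$. Since $\sigma(d)\ge0$, we get
\[
\sum_{k\text{ odd}}\binom dk\Big(w(k)+\frac{\sigma(k)}\nu\Big)\ge\sum_{k\text{ even}}\binom dkw(k)-\frac{2^{d-1}-1}\nu\,\sigma(0).
\]
We bound both sides using $\sigma\ge0$. For odd $k$,
\[
w(k)+\frac{\sigma(k)}\nu=\frac{w(k+2)}\nu\le\nu^{(k-M)/2}w(M).
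\]
For even $k\ge2$,
\[
w(k)\ge\nu^{(k-2)/2}w(2)\ge\nu^{k/2}w(0)+\sigma(0).
\]
The numbers $\binom dk$ with even $k\ge2$ also add up to $2^{d-1}-1$, so the negative term is absorbed. Therefore
\[
w(M)\sum_{k\text{ odd}}\binom dk\nu^{(k-M)/2}\ge w(0)\sum_{k\text{ even}}\binom dk\nu^{k/2}.
\]
Thus $\lambda\le\lambda^*$, and $\Clin\le R(\lambda^*)$ by Proposition \ref{prop:basic}(a).

For achievability, use Theorem \ref{thm:scheme}. Here $s=d-1$, so $\Delta^d\omega(0)=x_d=0$. For $k\le d$, \eqref{eq:omega} gives $\omega(k)=\nu^{k/2}x_0$ if $k$ is even, and $\omega(k)=\nu^{(k-M)/2}\,\nu\omega(M-2)$ if $k$ is odd. Substituting these into $\Delta^d\omega(0)=0$ and comparing \eqref{eq:lambda0} with \eqref{eq:star}, we find $\lambda_0=\lambda^*$.
\end{IEEEproof}

\begin{cor}
For $M=5$ and $P=2$,
\[
\Clin=\frac{\nu(3\nu+1)}{3\nu^2+4\nu+3}.
\]
\end{cor}
\begin{IEEEproof}
In this case \eqref{eq:star} reads $\lambda^*=(\nu+3)/(\nu^2(3\nu+1))$.
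\end{IEEEproof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & Rate in \cite{BU} & Rate in \cite{HWS} & $\Clin$ & Upper bound in \cite{BU}\\
\hline\hline
2 & $17/28\approx0.6071$ & $82/135\approx0.6074$ & $14/23\approx0.6087$ & $8/13\approx0.6154$\\ \hline
3 & $42/59\approx0.7119$ & $57/80=0.7125$ & $5/7\approx0.7143$ & $18/25=0.72$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Retrieving two out of five replicated records}
\end{table}

\begin{remark}
For $K=1$, $P=2$ and odd $M$, the best scheme of \cite{HWS} has no blocks, satisfies \eqref{eq:rec} for $j\le M-2$, and has $x_M=0$. The calculation above, with $d=M$, shows that its rate is given by the formula of Theorem \ref{thm:two} with $\theta^M$ in place of $\theta^{M-2}$. Our rate is therefore strictly higher for every odd $M\ge5$.
\end{remark}

For general $P$, the same scheme and the same inequalities determine how the linear capacity depends on a large number of records.

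\begin{thm}[Many Records]\label{thm:many}
Fix $P$ and the storage code. As $M\to\infty$,
\[
\Clin=\Big(1-\frac KN\Big)\left(1+(1+o(1))\Big(\frac KN\Big)^{M/P}\right).
\]
\end{thm}
\begin{IEEEproof}
The proof is in Appendix \ref{app:many}.
\end{IEEEproof}

In the bound $R(\bar\lambda)$, the coefficient of $(K/N)^{M/P}$ is instead $(1-\frac rP)\nu^{r/P}+\frac rP\nu^{r/P-1}$. When $r\ne0$, this exceeds 1 and is unbounded in $\nu$.

\section{Conclusion}

Earlier work on multi-message PIR left a gap between the best schemes and the best converse whenever $M>2P$ and $P\nmid M$. We have shown that this converse is loose in all such cases, even for nonlinear schemes. For two wanted records the earlier schemes were also suboptimal, and we found the exact linear capacity for replicated and MDS coded storage. The optimal scheme uses its longest sums to retrieve the interference in a final layer of MDS mixtures. For any $P$, the same scheme attains the optimal leading dependence on $M$ among linear schemes.

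Two questions remain. The first is the exact linear capacity for $P\ge3$. The second is whether nonlinear schemes can exceed the rate in Theorem \ref{thm:two}. For five records and two replicas, our results give $14/23\le C<8/13$.

\appendices

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}

Here $1\le r<P$ and $b\ge2$. We first prove a family of inequalities that holds for all schemes.

\begin{lemma}\label{lem:copy}
For every private $\epsilon$-error scheme and every integer $t\ge1$,
\begin{multline}\label{eq:copy}
\Big(1-\frac1\nu\Big)(M-P)\Big(e(P)-\frac{ML}t\Big)\le r\,e(r)-w(r)+w(0)+\sigma(0)\\
+t(r+1)(M-P)\big(e(P)-e(r)+\sigma(0)\big).
\end{multline}
\end{lemma}
\begin{IEEEproof}
Fix a demand $\cP$. All distributions and information quantities below are conditioned on $Q$, which we omit from the notation.

Let $B=(A,W_\cP)$, so that $H(B)\le ML$. For each $j\in J$, draw $Y_j=(Y_{j,1},\ldots,Y_{j,t})$ by sampling $t$ times from the conditional distribution of $W_j$ given $B$. Given $B$, all these samples are independent of one another and of the records. Let $Y=(Y_j,j\in J)$.

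We bound $I(B;Y)$ from below and from above. The symbol $\E$ averages over $\cP$, over $\cK$, and over a uniform subset $Z\subseteq\cP$ of size $r+1$.

\emph{Lower bound.}
For $0\le i<t$,
\[
I(B;Y_{j,i+1}|Y_{j,1},\ldots,Y_{j,i})=H(W_j|Y_{j,1},\ldots,Y_{j,i})-H(W_j|B)\ge I(W_j;B|Y_j).
\]
The left sides add up to at most $H(B)$, so $I(W_j;B|Y_j)\le ML/t$. Hence
\[
I(W_j;Y_j)=I(W_j;B)-I(W_j;B|Y_j)\ge I(W_j;A_\cK,W_\cP)-ML/t .
\]
By data processing and the independence of the records,
\[
I(B;Y)\ge I(W_J;Y)\ge\sum_{j\in J}I(W_j;Y_j).
\]
Using \eqref{eq:e}, we obtain
\begin{equation}\label{eq:lower}
\E\,I(B;Y)\ge(M-P)\big(e(P)-ML/t\big).
\end{equation}

\emph{Reduction to $K$ nodes.}
Han's inequality \cite[Ch.~17]{CT} says that the average of $H(A_\cK|Y)$ over $\cK$ is at least $H(A|Y)/\nu$. With \eqref{eq:indep} and Proposition \ref{prop:basic}(c), this gives
\[
\nu\,\E\,I(A_\cK;Y)\le\tau(0)+\E\,I(A;Y)\le\sigma(0)+\E\,I(B;Y).
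\]
Since $I(B;Y)=I(A_\cK;Y)+I(B;Y|A_\cK)$, it follows that
\begin{equation}\label{eq:han}
(1-1/\nu)\,\E\,I(B;Y)\le\E\,I(B;Y|A_\cK)+\sigma(0).
\end{equation}

\emph{Upper bound.}
For $a\in Z$, let $F_a=(A_\cK,W_{Z\setminus\{a\}})$, which is a function of $B$. We have
\begin{align*}
I(B;Y|A_\cK)&=H(W_Z|A_\cK)-H(W_Z|A_\cK,Y)+I(B;Y|A_\cK,W_Z),\\
H(W_Z|A_\cK,Y)&\ge\sum_{a\in Z}H(W_a|F_a,Y)=\sum_{a\in Z}\big[H(W_a|F_a)-I(W_a;Y|F_a)\big],\\
I(B;Y|F_a)&=I(W_a;Y|F_a)+I(B;Y|A_\cK,W_Z).
\end{align*}
Together these give
\begin{equation}\label{eq:upper}
I(B;Y|A_\cK)\le\Big[H(W_Z|A_\cK)-\sum_{a\in Z}H(W_a|F_a)\Big]+\sum_{a\in Z}I(B;Y|F_a).
\end{equation}
The average of the bracket is
\[
(r+1)L-\big(w(r+1)-w(0)\big)-(r+1)\big(L-e(r)\big)=r\,e(r)-w(r)+w(0).
\]

For the last sum, recall that the samples are independent given $B$, and that $(B,Y_{j,i})$ has the same distribution as $(B,W_j)$. Therefore
\[
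I(B;Y|F_a)=H(Y|F_a)-H(Y|B)\le t\sum_{j\in J}\big[I(W_j;B)-I(W_j;F_a)\big].
\]
Moreover, $I(W_j;B)\le I(W_j;A_\cK,W_\cP)+H(A|A_\cK,W_\cP)$. By \eqref{eq:e} and $\mu(0)\le\sigma(0)$, the average of the last sum in \eqref{eq:upper} is at most
\[
t(r+1)(M-P)\big(e(P)-e(r)+\sigma(0)\big).
\]
Combining \eqref{eq:lower}, \eqref{eq:han} and \eqref{eq:upper} proves the lemma.
\end{IEEEproof}

Now suppose that $C=R(\bar\lambda)$. Then there is a sequence of private schemes with $\epsilon\to0$ and $\lambda\to\bar\lambda$. For each scheme, divide $w$ and $L$ by $w(M)$. The values of $w$ then lie in $[\lambda,1]$, and the normalised $L$ tends to $(\nu-1)/P$.

Pass to a convergent subsequence, and keep the same symbols for the limits. The limit is convex, has $\sigma\ge0$, and satisfies \eqref{eq:copy} for every $t$.

Since $w(0)=\bar\lambda w(M)>0$, every inequality in \eqref{eq:chain} is an equality. The first gives $\sigma(0)=0$. The second shows that $w$ is affine on $[r,P+r]$, because $w$ is convex and $r<P<P+r$. The third gives $w(P+r)=\nu w(r)$.

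Let $\eta=(\nu-1)w(r)/P>0$ be the slope of $w$ on this interval. Then $e(r)=e(P)=\eta$, and
\[
w(0)=\frac{w(P)}\nu=\frac{\nu w(r)-r\eta}\nu=w(r)-\frac{r\eta}\nu .
\]
So \eqref{eq:copy} becomes
\[
(1-1/\nu)(M-P)(\eta-ML/t)\le(1-1/\nu)\,r\eta .
\]
Letting $t\to\infty$ gives $M-P\le r$, which contradicts $b\ge2$. Hence $C<R(\bar\lambda)$.

\section{Proof of Theorem \ref{thm:many}}\label{app:many}

Let $\rho=\nu^{1/P}$. By Theorem \ref{thm:scheme} and Proposition \ref{prop:basic}(a), it suffices to show two things: that $\lambda_0\rho^M\to1$, and that $\lambda\rho^M\le1+o(1)$ uniformly over linear schemes.

\emph{Achievability.}
Let $\xi=\rho-1$ and $p_i=\binom Pi\xi^i/(\nu-1)$ for $1\le i\le P$. These numbers are positive and add up to 1. Define $a_0=1$, $a_k=0$ for $k<0$, and $a_k=\sum_ip_ia_{k-i}$ for $k\ge1$. The renewal theorem \cite[Ch.~XIII]{Feller} states that $a_k\to1/\sum_iip_i>0$.

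By \eqref{eq:rec}, we have $x_{s-k}=x_sa_k\xi^{-k}$ for $0\le k\le s$. Hence $x_j/x_0\to\xi^j$ for each fixed $j$ as $M\to\infty$. It follows that $\omega(k)/x_0\to(1+\xi)^k=\rho^k$ for each $k<P$. By \eqref{eq:lambda0},
\[
\lambda_0\rho^M=\frac{\rho^rx_0}{\omega(r)}\to1 .
\]

\emph{Converse.}
Suppose that, for some $\delta>0$, there are private linear schemes with $M\to\infty$ and $\lambda\rho^M\ge1+\delta$. We may assume that $r$ is the same for all of them. Scale $w$ so that $w(0)=1$, and let $u(k)=w(k)/\rho^k$. Then
\[
u(0)=1,\qquad u(M)\le\frac1{1+\delta},\qquad u(k+P)-u(k)=\frac{\sigma(k)}{\rho^{k+P}}\ge0 .
\]
Thus $u(k)\ge1$ for $k\equiv0$ and $u(k)\le1/(1+\delta)$ for $k\equiv r$, modulo $P$. As $w$ is nondecreasing, comparison with the next index congruent to $r$ gives $0\le u(k)\le\nu$ for all $k\le M$.

Pass to a subsequence along which every $u(k)$ converges. The limit is an infinite bounded sequence which is nondecreasing along each residue class. It obeys the same bounds on the classes $0$ and $r$, and it satisfies \eqref{eq:koszul} for all $c\ge0$ and $d\ge1$. In particular, $\sigma(k)/\rho^k\to0$, and
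\[
u^*(k)=\lim_{t\to\infty}u(k+tP)
\]
exists. The function $u^*$ has period $P$ and satisfies $u^*(r)<u^*(0)$.

Take $c=k+tP$ in \eqref{eq:koszul}, divide by $\rho^c$, and let $t\to\infty$. This gives
\[
\sum_{j=0}^d(-1)^{d-j}\binom dj\rho^ju^*(k+j)\ge0
\]
for all $k\ge0$ and $d\ge1$. Write $u^*(k)=\sum_\zeta\alpha_\zeta\zeta^k$, where $\zeta$ runs over the $P$th roots of unity. The inequality says that
\[
\sum_\zeta\alpha_\zeta(\rho\zeta-1)^d\zeta^k\ge0\qquad\text{for all }k.
\]

Every Fourier coefficient of a nonnegative function is bounded in modulus by the mean of the function. Hence
\[
|\alpha_\zeta|\,|\rho\zeta-1|^d\le\alpha_1(\rho-1)^d .
\]
For $\zeta\ne1$ we have $|\rho\zeta-1|>\rho-1$, so letting $d\to\infty$ forces $\alpha_\zeta=0$. Thus $u^*$ is constant, which contradicts $u^*(r)<u^*(0)$. This completes the proof.

\end{document}
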